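# Weinstein's count of normal modes on singular reduced spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near a positive definite relative equilibrium of a symmetric Hamiltonian system, we prove that every small energy level of the reduced space carries at least half as many periodic orbits as the dimension of that space, however singular the space is. The bound is sharp. The Hessian need only be positive on the zero cone of the slice moment map. If the momentum has compact isotropy, the same count holds on nearby reduced spaces, for energy–momentum values outside an arbitrarily thin conic neighbourhood of an explicit exceptional set.

## 1. Introduction

Let a Lie group $G$ act properly on a symplectic manifold $(M,\omega)$ with equivariant moment map $\Phi$, and let $h$ be a smooth invariant Hamiltonian. We use the conventions $\iota_{X_h}\omega=dh$ and $\Phi^\xi=\langle\Phi,\xi\rangle$.

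A *relative periodic orbit* (RPO) is a trajectory whose image in $M/G$ is periodic and **non-constant**. Two RPOs are *distinct* if their images in $M/G$ are different sets.

The symplectic slice $V_y$ at $y\in M$ is $\ker d\Phi(y)$ modulo the kernel of $\omega$ on it. Put
$$d(y)=\tfrac12\dim (V_y)^{G_y}.$$
Reduced spaces are stratified by symplectic manifolds, and the stratum through the image of $y$ has dimension $2d(y)$ [SL, BL].

Fix a relative equilibrium $x$, and put $\mu=\Phi(x)$, $K=G_x$ and $V=V_x$. Let $J:V\to\mathfrak k^*$ be the quadratic moment map and let $Z=J^{-1}(0)$. Near the image of $x$, the reduced space $\Phi^{-1}(\mu)/G_\mu$ is modelled on the cone $Z/K$.

Choose a velocity $\xi$, so that $d(h-\Phi^\xi)(x)=0$. Then $\frac12d^2(h-\Phi^\xi)(x)$ induces a quadratic form $Q$ on $V$. Changing the velocity changes $Q$ by a component of $J$, so the following hypothesis does not depend on the velocity:
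$$Q>0\quad\text{on } Z\setminus\{0\}.\tag{H}$$

### Previous results

Suppose that $Q$ is positive definite on all of $V$.

* If $K$ is trivial, Weinstein's theorem [W1] gives $\frac12\dim V$ periodic orbits on each small energy level of the reduced space.
* Lerman and Tokieda [LT] allow nontrivial $K$ when $G_\mu$ is a torus. They find relatively periodic solutions on the levels of $h-\Phi^\xi$, without prescribing the momentum.
* Ginzburg and Lerman [GL, Theorem 1] prove, for any proper action, that $\{\Phi=\mu,\ h=h(x)+E\}$ contains at least one RPO for small $E>0$, if it is nonempty.
* Lerman [L, Theorem 1], for a locally closed coadjoint orbit, bounds the number of these RPOs below by the Lusternik–Schnirelmann category of the union of the *closed* strata of the symplectic link. This link is the projectivization of $Z/K$.

In addition, Ortega [O] gives estimates at nearby energies and momenta with prescribed isotropy, under generic conditions on higher-order terms of $h$.

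The proofs in [GL] and [L] restrict the flow to compact strata of the energy level, so the dimensions of the other strata do not enter their bounds.

### New results

Say that $y\in M$ has the *Weinstein property* if $\{\Phi=\Phi(y),\ h=h(y)\}$ contains at least $d(y)$ distinct RPOs, each fixed pointwise by $G_y$.

**Theorem A.** *Assume (H). Every $y\in\Phi^{-1}(\mu)\setminus G\cdot x$ sufficiently close to $x$ has the Weinstein property. In particular, for every sufficiently small $E>0$, the set $\{\Phi=\mu,\ h=h(x)+E\}$ contains at least*
$$\tfrac12\dim(Z/K)$$
*distinct RPOs.*

If $G_\mu$ is compact, embed $\mathfrak g_\mu^*$ in $\mathfrak g^*$ by a $G_\mu$-invariant splitting. Every $G$-orbit passing near $x$ then contains a point $y$ near $x$ with $\Phi(y)-\mu\in\mathfrak g_\mu^*$. Fix an invariant inner product on $\mathfrak g_\mu$ and a maximal abelian subalgebra $\mathfrak t\subset\mathfrak g_\mu$.

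**Theorem B.** *Assume (H) and that $G_\mu$ is compact. There is a closed invariant cone $\Delta\subset\mathfrak g_\mu^*\times\mathbb R$ with the following properties.*

1. *The set $\Delta\cap(\mathfrak t^*\times\mathbb R)$ lies in finitely many hyperplanes of the form $E=\langle\nu,\xi_j\rangle$.*
2. *For every $c>0$ there is a neighbourhood of $x$ in which a point $y$ has the Weinstein property whenever $(\nu,E)=(\Phi(y)-\mu,\ h(y)-h(x))$ lies in $\mathfrak g_\mu^*\times\mathbb R$ and*
$$\operatorname{dist}((\nu,E),\Delta)>c\,|(\nu,E)|.$$

The cone $\Delta$ consists of the energy–momentum values of the relative equilibria of the leading-order system defined in Section 2. In both theorems the RPOs have uniformly bounded periods, and their images in $M/G$ shrink to the image of $x$ as $y\to x$. Neither theorem requires non-resonance or any condition on higher-order terms.

### Examples

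*The gain over [GL, L] is unbounded.* Let $S^1\times\{\pm1\}$ act on $\mathbb C\oplus\mathbb C^n\oplus\mathbb C^n$ by
$$(t,\epsilon)(z_0,z_+,z_-)=(\epsilon z_0,\ \epsilon tz_+,\ t^{-1}z_-).$$
Then $Z=\{|z_+|=|z_-|\}$, and $Z/K$ has strata of dimensions $0$, $2$ and $4n$. The only closed stratum of the symplectic link is a point. The theorems of [GL, L] give one RPO per level, while Theorem A gives $2n$.

*The bound is sharp.* Let $S^1$ act on $\mathbb C^n$ with weights $(1,-1,0,\dots,0)$. Take $h=\sum a_j|z_j|^2$ with rationally independent $a_j>0$. The coordinates $(z_1z_2,z_3,\dots,z_n)$ on $Z/K$ show that each positive level has exactly $n-1=\frac12\dim(Z/K)$ periodic orbits.

*(H) is weaker than definiteness.* Let $SU(2)$ act on $\mathbb C^2\oplus\mathbb C^3$, irreducibly on each summand. On $Z$ we have $|z_1|\le C|z_2|$, so $Q=|z_2|^2-\epsilon|z_1|^2$ satisfies (H) for small $\epsilon>0$. No form $Q+J^\xi$ is definite, because its average over $SU(2)$ is $Q$.

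*An exceptional set is necessary.* For the scalar circle action on $\mathbb C^n$, $n\ge2$, and $h=|z|^2$, every point is a relative equilibrium.

### Method

We approximate the leading-order flow by a circle action and impose energy and momentum by Lagrange multipliers. This use of multipliers goes back to Rabinowitz [R] for the energy. For the momentum see Cieliebak, Gaio and Salamon [CGS], who also suggest applying it at singular values.

At a singular level the multipliers are unbounded along isotropy algebras. Lemma 3 truncates them without creating false solutions. We then count critical values using the equivariant symplectic class.

## 2. Reduction to a perturbation theorem

For Theorem C, let $G$ be compact and let $T$ be a torus. Suppose $G\times T$ acts on an exact symplectic manifold $(Y,\omega=-d\lambda)$ and preserves $\lambda$. Put
$$\Phi^\xi=\lambda(\xi_Y),\qquad q=\lambda(A_Y)\ \text{ for a fixed }A\in\operatorname{Lie}T,\qquad \Psi=(\Phi,q).$$
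Assume that $\Psi$ is proper. Let $\Delta$ be the set of values of $\Psi$ at $G$-relative equilibria of $q$.

A point $w$ is not a relative equilibrium if and only if $X_qf(w)\ne0$ for some compactly supported $G$-invariant smooth function $f$. Indeed, the component of $X_q(w)$ normal to the orbit is $G_w$-fixed. If it is nonzero, pairing with it gives a $G_w$-invariant linear function on a slice, which we cut off and extend invariantly. Hence relative equilibria form a closed set, and $\Delta$ is closed.

**Theorem C.** *Let $\mathcal K\subset(\mathfrak g^*\times\mathbb R)\setminus\Delta$ be compact and invariant. There are a relatively compact invariant open set $U\supset\Psi^{-1}(\mathcal K)$ and $\delta>0$ with the following property. For every smooth $G$-invariant $h$ on $U$ with $\|h-q\|_{C^4(U)}<\delta$, every point of $\Psi^{-1}(\mathcal K)$ has the Weinstein property for $h$. The RPOs lie in $U$ and have uniformly bounded periods.*

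We prove this in Section 4. To deduce Theorems A and B we need a linear algebra lemma.

**Lemma 1.** *Let $q_V$ be a $K$-invariant quadratic form on $V$ that is positive on $Z\setminus\{0\}$. Then its linear flow $e^{tA_V}$ has compact closure.*

*Proof.* We have $J^\xi(v)=\frac12\omega(\xi v,v)$ and $q_V(v)=\frac12\omega(A_Vv,v)$. Both vanish on any isotropic subspace invariant under $K$ and $A_V$, so every such subspace is zero.

The sum of the generalized eigenspaces of $A_V$ with positive real part is such a subspace. Hence the spectrum is imaginary. If the nilpotent part $A_n$ of $A_V$ were nonzero, then $\operatorname{im}A_n\cap\ker A_n$ would be a nonzero such subspace. So $A_V$ is semisimple. ∎

### Proof of Theorem B

As in [LT], pass to the symplectic cross-section $\Phi^{-1}(\mu+\mathfrak g_\mu^*)$ near $G_\mu\cdot x$. It is a symplectic $G_\mu$-manifold with moment map $\Phi-\mu$, and the flow of $h$ is tangent to it. A small slice at $x$ for its $G_\mu$-action is a slice for the $G$-action on $M$. Thus the local orbit spaces, the stabilizers and the numbers $d(y)$ are unchanged. We may therefore assume that $G$ is compact, $\mu=0$ and $h(x)=0$.

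Write $\mathfrak g=\mathfrak k\oplus\mathfrak m$ with $\mathfrak m$ invariant under $K$. The Marle–Guillemin–Sternberg normal form (see [SL, BL]) identifies a neighbourhood of $G\cdot x$ with a neighbourhood of the zero section in
$$Y=(T^*G\times V)/\!/K=G\times_K(\mathfrak m^*\times V),\qquad \Phi[g,\alpha,v]=g\cdot(\alpha+J(v)).$$
The standard primitives on $T^*G$ and $V$ induce an invariant primitive $\lambda$ on $Y$ with $\Phi^\xi=\lambda(\xi_Y)$. The dilations $\delta_\epsilon[g,\alpha,v]=[g,\epsilon^2\alpha,\epsilon v]$ satisfy $\delta_\epsilon^*\lambda=\epsilon^2\lambda$.

Since $x$ is a relative equilibrium, Taylor expansion gives
$$h_\epsilon:=\epsilon^{-2}h\circ\delta_\epsilon\ \longrightarrow\ q[g,\alpha,v]:=\langle\alpha,\xi_0\rangle+q_V(v)\qquad\text{in }C^\infty_{\rm loc}.$$
Here $\xi_0\in\mathfrak m$ is $K$-fixed, and $q_V$ is a $K$-invariant quadratic form equal to $Q$ on $Z$.

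The flow of $q$ is induced by right translation by $\exp t\xi_0$ on $T^*G$ and by $e^{tA_V}$ on $V$. By Lemma 1 it lies in a torus $T$ that commutes with $G$ and preserves $\lambda$, and $q=\lambda(A_Y)$ for its generator $A$.

The map $\Psi=(\Phi,q)$ satisfies $\Psi\circ\delta_\epsilon=\epsilon^2\Psi$. By (H) it vanishes only on the zero section, so it is proper. We are therefore in the setting of Theorem C, and $\Delta$ is a closed invariant cone.

*Proof of (1).* Suppose $X_q(w)=\xi_Y(w)$ and $\nu=\Phi(w)\in\mathfrak t^*$. Conservation of momentum gives $\xi\in\mathfrak g_\nu$, so after acting by $G_\nu$ we may take $\xi\in\mathfrak t$. Then $(-\xi,A)$ lies in the isotropy algebra of $w$ for the torus $\exp\mathfrak t\times T$. There are finitely many such algebras, by compactness of the zero section and dilation. In each one containing an element of the form $(-\xi_j,A)$, choose such an element. For the appropriate $j$,
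$$q(w)=\lambda(A_Y)(w)=\langle\nu,\xi_j\rangle .$$

*Proof of (2).* The hypothesis forces $(\nu,E)\neq0$, so $\Psi(y)\ne0$. Write $y=\delta_\epsilon w$ with $|\Psi(w)|=1$. Then $\epsilon\to0$ as $y\to x$, and
$$\epsilon^{-2}(\nu,E)=(\Phi(w),h_\epsilon(w))=\Psi(w)+O(\epsilon).$$
For $y$ close to $x$, the point $\Psi(w)$ therefore lies in
$$\mathcal K=\{u:\ |u|=1,\ \operatorname{dist}(u,\Delta)\ge c/2\}.$$
Apply Theorem C to $h_\epsilon$. The map $\delta_\epsilon$ carries trajectories of $h_\epsilon$ to trajectories of $h$, and it preserves stabilizers and $d$. ∎

### Proof of Theorem A

We use the following local description from [GL, §2], valid for every proper action. There is a $K$-equivariant symplectic embedding $\iota$ of a neighbourhood $\mathcal V$ of $0\in V$ into a slice at $x$ such that:

* $\iota(0)=x$ and $\Phi\circ\iota=\mu+J$, for an equivariant inclusion $\mathfrak k^*\subset\mathfrak g^*$;
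* $G_\mu\cdot\iota(Z\cap\mathcal V)$ is a neighbourhood of $x$ in $\Phi^{-1}(\mu)$;
* the induced open embedding $(Z\cap\mathcal V)/K\to\Phi^{-1}(\mu)/G_\mu$ intertwines the reduced flows of $h\circ\iota$ and $h$.

Since $\iota$ maps into a slice, it preserves stabilizers and the dimensions of strata. It also sends distinct $K$-orbits into distinct $G$-orbits.

The function $h\circ\iota$ is critical at $0$, and its quadratic part equals $Q$ on $Z$. Apply Theorem B to $(\mathcal V,K,h\circ\iota)$. By part (1), $(0,1)\notin\Delta$. By (H), every small $v\in Z\setminus\{0\}$ has $\nu=0$ and $E>0$. Part (2) now gives the first assertion.

For the second assertion we may assume $Z\neq\{0\}$. Take $v\ne0$ over a stratum of $Z/K$ of maximal dimension. The points $tv$, $t>0$, lie over the same stratum, and $h(\iota(tv))-h(x)=t^2Q(v)+O(t^3)$ takes all small positive values. ∎

## 3. Three tools

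From now on all groups are compact. We identify Lie algebras with their duals by invariant inner products, and we define $C^k$ norms using invariant metrics.

### 3.1. Finite-dimensional reduction

The first tool is a form of Weinstein's reduction of Hamilton's principle [W2]. Let a compact group act on $(Y,-d\lambda)$ preserving $\lambda$, and let $O\Subset O'\Subset Y$ be invariant open sets. For a continuous map $H:\mathbb R/\mathbb Z\to C^4_b(O')$, put $\|H\|=\sup_t\|H_t\|_{C^4}$ and
$$\mathcal A_H(z)=\int_0^1\big(H_t(z)-\lambda(\dot z)\big)\,dt.$$

**Lemma 2.** *There is $\rho>0$ such that, for $\|H\|<\rho$ and $w$ near $\overline O$, there are $C^1$ loops $z_{w,H}$ in $O'$ with the following properties. The loops and the function $S(w,H)=\mathcal A_H(z_{w,H})$ depend on $(w,H)$ in a $C^2$ manner, and:*

(a) *If $H'_t\circ g=H_{t+c}$ for a group element $g$, then $z_{gw,H'}(t)=gz_{w,H}(t+c)$ and $S(gw,H')=S(w,H)$.*

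(b) *If $dH_t(w)$ is independent of $t$, then $z_{w,H}\equiv w$.*

(c) *The derivative of $S$ with respect to $H$, in the direction $P$, is $\int_0^1P_t(z_{w,H}(t))\,dt$.*

(d) *If $d_wS(w,H)=0$, then $z_{w,H}$ is a trajectory of $H$.*

*Proof.* Let $\mathcal E^k\to Y$ be the Banach bundle whose fibre at $w$ consists of the $C^k$ loops in $T_wY$ with mean zero. The map $(w,y)\mapsto z=\exp_wy$ from $\mathcal E^1$ to the manifold of $C^1$ loops is a local diffeomorphism near the zero section.

The derivative of $\mathcal A_H(\exp_wy)$ along the fibre is represented by the mean-zero part $\mathcal G(w,y,H)\in\mathcal E^0_w$ of
$$(d\exp_w)_{y(t)}^*\big(dH_t-\iota_{\dot z}\omega\big).$$
The map $\mathcal G$ is $C^2$ and vanishes at $(w,0,0)$. Its $y$-derivative there is $y\mapsto-\iota_{\dot y}\omega_w$, which is an isomorphism $\mathcal E^1_w\to\mathcal E^0_w$.

By the implicit function theorem and compactness of $\overline O$, for small $H$ the equation $\mathcal G=0$ has a unique solution $y(w,H)$ in a fixed small ball. It is $C^2$ in $(w,H)$. Put $z_{w,H}=\exp_wy(w,H)$.

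Uniqueness gives (a) and (b). The vanishing of the fibre derivative gives (c). If also $d_wS=0$, then $d\mathcal A_H$ vanishes both along the fibre and along the transverse section $w\mapsto y(w,H)$. This gives (d). ∎

### 3.2. Truncating the multiplier

Let a compact connected group $G$ act on a manifold $Y$. Let $\mathfrak t$ be the Lie algebra of a maximal torus, and let $O\Subset O'\Subset Y$ be invariant open sets.

**Lemma 3.** *For every $\kappa>0$ there are a smooth equivariant map $\zeta:\mathfrak g\to\mathfrak g$, a number $\epsilon>0$, and subspaces $\mathfrak s(\xi)\subset\mathfrak t$ for $\xi\in\mathfrak t$, drawn from a finite list, such that:*

(a) *$|\xi-\zeta(\xi)|\le\kappa$ for all $\xi\in\mathfrak g$, and $\zeta(\xi)\in\mathfrak s(\xi)$ for $\xi\in\mathfrak t$.*

(b) *For $\xi\in\mathfrak t$, the image of $d\zeta_\xi$ lies in $\mathfrak s(\xi)+[\mathfrak s(\xi),\mathfrak g]$.*

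(c) *Let $X$ be an $\exp\mathfrak t$-invariant vector field on $O'$ with $\|X\|_{C^1}<\epsilon$. If $w\in\overline O$, $\xi\in\mathfrak t$ and $\xi_Y(w)+X(w)=0$, then $\mathfrak s(\xi)\subset\mathfrak g_w$.*

*Proof.* By the Mostow–Palais theorem, $O'$ embeds equivariantly in a unitary $G$-module $W$. Let $\Lambda\subset\mathfrak t^*$ consist of the weights of $W$ and the roots of $G$. For $\xi\in\mathfrak t$ and $r>0$, put
$$\mathfrak s_r(\xi)=\bigcap\{\ker\alpha:\ \alpha\in\Lambda,\ |\alpha(\xi)|\le r\},$$
where the empty intersection is $\mathfrak t$. Since $\Lambda$ is finite, $\operatorname{dist}(\xi,\mathfrak s_r(\xi))\le Cr$ with $C$ independent of $\xi$ and $r$. Fix $r$ with $2Cr<\kappa$, and set $\mathfrak s(\xi)=\mathfrak s_r(\xi)$.

*Construction of $\zeta$.* We arrange that
$$|\xi-\zeta(\xi)|\le\kappa\ \text{ on }\mathfrak g,\qquad \zeta(\xi)\in\mathfrak s_{2r}(\xi)\ \text{ on }\mathfrak t.\tag{1}$$
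This implies (a). Both conditions are convex, so by an invariant partition of unity it suffices to construct $\zeta$ near the orbit of each $\xi_0\in\mathfrak t$.

The centralizer $G_{\xi_0}$ is connected, and its roots vanish on $\mathfrak s_0=\mathfrak s_{2r}(\xi_0)$. So it fixes $\mathfrak s_0$ pointwise. A small ball $\mathcal B$ about $\xi_0$ in $\mathfrak g_{\xi_0}$ is a slice for the adjoint action. Hence
$$\zeta(\operatorname{Ad}_g\xi)=\operatorname{Ad}_g\operatorname{pr}_{\mathfrak s_0}\xi,\qquad \xi\in\mathcal B,$$
is well defined, smooth and equivariant. For small $\mathcal B$, the first condition in (1) holds, and $\mathfrak s_0\subset\mathfrak s_{2r}(\xi)$ for all $\xi\in\mathcal B\cap\mathfrak t$. Every point of $\mathfrak t\cap\operatorname{Ad}_G\mathcal B$ is Weyl conjugate to a point of $\mathcal B\cap\mathfrak t$, and $\Lambda$ is Weyl invariant. This proves (1).

*Proof of (b).* Put $\mathfrak s=\mathfrak s(\xi)$ and let $\mathfrak z$ be its centralizer, so that $\mathfrak g=\mathfrak z\oplus[\mathfrak s,\mathfrak g]$. For $\xi'\in\mathfrak t$ near $\xi$ we have $\mathfrak s_{2r}(\xi')\subset\mathfrak s$, and hence $\zeta(\xi')\in\mathfrak s$. Every $\xi'\in\mathfrak z$ near $\xi$ is conjugate under $\exp\mathfrak z$ to a point of $\mathfrak t$ near $\xi$, so again $\zeta(\xi')\in\mathfrak s$. Thus $d\zeta_\xi(\mathfrak z)\subset\mathfrak s$. Finally, $d\zeta_\xi$ commutes with $\operatorname{ad}\mathfrak s$, so it preserves $[\mathfrak s,\mathfrak g]$.

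*Proof of (c).* Using a fixed equivariant tubular neighbourhood and an invariant cutoff, extend $X|_{\overline O}$ to an $\exp\mathfrak t$-equivariant map $\tilde X:W\to W$. Its Lipschitz constant is at most $C'\|X\|_{C^1}$, which is at most $r$ if $\epsilon$ is small.

Write $w=w_0+w_1$ with $w_0\in W^{\mathfrak s}$ and $w_1\perp W^{\mathfrak s}$. Equivariance gives $\tilde X(w_0)\in W^{\mathfrak s}$. Projecting $\xi w+\tilde X(w)=0$ to $(W^{\mathfrak s})^\perp$ yields
$$|\xi w_1|\le|\tilde X(w)-\tilde X(w_0)|\le r|w_1|.$$
Every weight $\alpha$ of $(W^{\mathfrak s})^\perp$ is nonzero on $\mathfrak s$, so $|\alpha(\xi)|>r$. Therefore $w_1=0$. ∎

### 3.3. Counting critical values

Let $\Gamma$ be compact and connected, and let $(N,\omega)$ be a Hamiltonian $\Gamma$-manifold with moment map $m$. Let $\varpi\in H^2_\Gamma(N;\mathbb R)$ be the class of $\omega+m$ in the Cartan model, whose differential is $d_\Gamma=d-\iota_\xi$.

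In the finitely many degrees needed, we compute $H^*_\Gamma(X)$ as the real Čech cohomology of $X\times_\Gamma\mathbb E$. Here $\mathbb E$ is a highly connected closed manifold with a free $\Gamma$-action. A class that vanishes on a compact invariant subset then vanishes on an invariant neighbourhood of it.

Assume that $m$ is a submersion at *some* point of $m^{-1}(0)$, and that $\{|m|\le c\}$ is compact for some $c>0$. Put
$$e=\tfrac12\dim N-\dim\Gamma.$$

**Lemma 4.** *The class $\varpi^e$ is nonzero on every invariant open neighbourhood $O$ of $m^{-1}(0)$.*

*Proof.* We use the pairing that defines twisted Duistermaat–Heckman distributions [JK]. Choose a compactly supported smooth function $\varphi\ge0$ on $\operatorname{Lie}\Gamma$ with $\varphi(0)>0$. For large $s$, the function $\varphi(sm)$ has compact support in $O$. For a polynomial $\alpha=\sum_I\xi^I\alpha_I$ with coefficients in $\Omega^*(O)$, put
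$$\mathcal I_s(\alpha)=\sum_I\int_O(\partial^I\varphi)(sm)\,e^{s\omega}\wedge\alpha_I .$$

Let $\iota_a$ be contraction with the $a$-th generating vector field. For any form $\beta$, the top-degree part of
$$\iota_a(e^{s\omega}\wedge\beta)=s\,dm_a\wedge e^{s\omega}\wedge\beta+e^{s\omega}\wedge\iota_a\beta$$
is zero. Consequently
$$\mathcal I_s\big(d_\Gamma(\xi^I\beta)\big)=\int_Od\big((\partial^I\varphi)(sm)\,e^{s\omega}\wedge\beta\big)=0.$$
Differentiation gives $\frac d{ds}\mathcal I_s(\alpha)=\mathcal I_s((\omega+m)\alpha)$. So if $\varpi^e|_O=0$, the $e$-th derivative of $\mathcal I_s(1)$ vanishes for large $s$, and $\mathcal I_s(1)=o(s^e)$.

On the other hand, $\mathcal I_s(1)=s^{\dim N/2}\int\varphi(sm)\,d\mathrm{vol}$. Integrating only near a zero at which $m$ is a submersion gives $\mathcal I_s(1)\ge c's^e$ with $c'>0$. This is a contradiction. ∎

Let $D\subset\operatorname{Lie}\Gamma$ be the closed ball of radius $\ell$. Consider an invariant $C^1$ function
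$$F(n,u)=\langle m(n),u\rangle+R(n,u)\quad\text{on }N\times D,\qquad |R|<1.$$
Assume there is a compact invariant set $N_1\subset N$ such that
$$R(n,u)=0\quad\text{and}\quad \ell\,|m(n)|>2\qquad\text{for }n\notin N_1.\tag{2}$$
Call $(n,u)$ *critical* if $d_nF=0$ and $\nabla_uF=-cu$, where $c\ge0$, and $c=0$ unless $|u|=\ell$. Let $\mathcal C$ be the set of critical points with $F\ge-2$. A critical point with $n\notin N_1$ has $F=-\ell|m|<-2$. Hence $\mathcal C$ is a compact subset of $N_1\times D$.

**Proposition 5.** *If the pullback of $\varpi$ to $\mathcal C$ vanishes, then $F$ takes at least $e+1$ values on $\mathcal C$.*

*Proof. A descending flow.* At each point of $\Omega=\{F>-2\}\setminus\mathcal C$ there is a local smooth vector field that strictly decreases $F$ and does not point out of $N\times D$. Outside $N_1\times D$ we take the field $\dot n=0$, $\dot u=-\ell m/|m|-u$. Along it the derivative of $F$ is $-\ell|m|-F<0$.

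Cut off countably many such fields, sum them with rapidly decreasing positive coefficients, and average over $\Gamma$. The result is a smooth invariant field that strictly decreases $F$ on $\Omega$ and vanishes elsewhere. We can arrange that its $N$-component vanishes outside $N_2\times D$, for a compact invariant neighbourhood $N_2$ of $N_1$. Its flow $\psi_t$ exists for $t\ge0$ and preserves $N_2\times D$.

Define
$$j(n)=\Big(n,\ \frac{-\ell\, m(n)}{\max(|m(n)|,\,2/\ell)}\Big),\qquad \phi_t=\operatorname{pr}_N\circ\,\psi_t\circ j.$$
We have $F\circ j<1$ everywhere and $F\circ j<-2$ outside $N_1$. Thus $\phi_t$ is an equivariant homotopy that starts at the identity and equals the identity outside $N_1$.

*Upper bound.* Put $P_t(c)=\{n:F(\psi_tj(n))\ge c\}$. Let $k(c)$ be the least $k$ such that $\varpi^k$ vanishes on an invariant open neighbourhood of $P_t(c)$ for some $t$. Then $k$ is nonincreasing, and $k(1)=0$ because $P_0(1)$ is empty.

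Fix $c\in[-1,1]$. If $c\in F(\mathcal C)$, let $\mathcal W$ be an invariant open neighbourhood of $\mathcal C$ on which $\varpi$ vanishes. Otherwise let $\mathcal W=\emptyset$. By compactness of $N_2\times D$, there is $\epsilon>0$ such that $\psi_1$ maps $(N_2\times D)\cap\{F<c+\epsilon\}\setminus\mathcal W$ into $\{F<c-\epsilon\}$. Hence
$$P_{t+1}(c-\epsilon)\subset P_t(c+\epsilon)\cup(\psi_tj)^{-1}(\mathcal W).$$
The class $\varpi=\phi_t^*\varpi$ vanishes on the last set. Taking cup products gives $k(c-\epsilon)\le k(c+\epsilon)+1$, and the $+1$ can be omitted if $c\notin F(\mathcal C)$. Therefore $k(-1)\le\#F(\mathcal C)$.

*Lower bound.* Suppose $k(-1)\le e$. Then $\varpi^e$ vanishes on an invariant open set $O\supset P_t(-1)$ for some $t$. Put $\phi=\phi_t$. Since $F>-1$ on $m^{-1}(0)\times D$, we have $\phi^{-1}(m^{-1}(0))\subset O$. As $\phi$ is proper, the set $O'=N\setminus\phi(N\setminus O)$ is an invariant open neighbourhood of $m^{-1}(0)$, and $\phi^{-1}(O')\subset O$.

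The map induced by $\phi$ on the oriented manifold $N\times_\Gamma\mathbb E$ is properly homotopic to the identity. It therefore preserves integrals of compactly supported top-degree classes. By Poincaré duality on $O'\times_\Gamma\mathbb E$, the map
$$\phi^*:H^*_\Gamma(O')\to H^*_\Gamma(\phi^{-1}O')$$
is injective. It sends $\varpi^e$ to $\varpi^e|_{\phi^{-1}O'}=0$, which contradicts Lemma 4. ∎

## 4. Proof of Theorem C

Equivariance and the formula $\Phi^\xi=\lambda(\xi_Y)$ give
$$\Phi(w)\perp\mathfrak g_w+[\mathfrak g_w,\mathfrak g]\qquad\text{for all }w\in Y.\tag{3}$$

### Step 1. A nearby circle action

Put $U_i=\{\operatorname{dist}(\Psi,\mathcal K)<ia\}$ and $U=U_5$, with $a>0$ so small that $\overline U$ contains no relative equilibrium of $q$. These sets are $G\times T$-invariant and relatively compact.

Let $\eta\in(0,1)$ be a small number, which we fix last. By recurrence in $T$, there are $\tau\ge1$ and $B\in\operatorname{Lie}T$ with
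$$\exp(\tau B)=1,\qquad \tau|A-B|\le\eta.$$
Put $b=\lambda(B_Y)$, $\vartheta_t=\exp(t\tau B)$ and $\delta=\eta/\tau$. Let $h$ be as in the theorem, let $w_*\in\Psi^{-1}(\mathcal K)$, and put $\nu=\Phi(w_*)$ and $E=h(w_*)$.

Choose a $G\times T$-invariant cutoff $\beta$ supported in $U_3$ and equal to $1$ on $U_2$. Put $r=\beta(h-b)$ and $\tilde h=b+r$. Then $\tilde h=h$ on $U_2$, and
$$\tau\|r\|_{C^4}\le C\eta\tag{4}$$
with $C$ independent of $\eta$, $\tau$, $B$ and $h$.

By the observation before Theorem C, there are finitely many compactly supported $G$-invariant functions $f_i$ with $\max_i|X_qf_i|$ bounded away from zero on $\overline U$. Hence there are $c_1,\theta>0$ such that the following hold for all sufficiently small $\eta$.

* **(T1)** $|\xi_Y+\sigma X_b|\ge c_1|\sigma|$ on $U$, for all $\xi\in\mathfrak g$ and $\sigma\in\mathbb R$.
* **(T2)** Along a trajectory of $h$ in $U$, points separated by a time in $(0,\theta]$ lie in different $G$-orbits.
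* **(T3)** The trajectory of some $X_{f_i}$ through $w_*$ contains a point $w_1\in U_1$ with $b(w_1)=E$.

For (T1), apply $df_i$, which annihilates $\xi_Y$. For (T2), uniform continuity shows that some $f_i$ is strictly monotone on any sufficiently short piece of trajectory. For (T3), use $X_{f_i}b=-X_bf_i$ and $|b(w_*)-E|=O(\eta)$.

### Step 2. The fixed-point manifold

Let $L=G_{w_*}$, and let $Y'$ be the component of $Y^L$ containing $w_*$. By compactness there are finitely many such pairs $(L,Y')$ up to the action of $G$. We may therefore fix the pair when choosing constants.

The manifold $Y'$ is symplectic and is preserved by $T$ and by the flows of $G$-invariant Hamiltonians. The connected group $G'=(N_G(L)/L)^0$ acts on it. Identify $\operatorname{Lie}G'$ with the subalgebra $\mathfrak g'=(\mathfrak l^\perp)^L$ of $\mathfrak g$. By (3) and equivariance, $\Phi(Y')\subset\mathfrak g'$, and $\Phi|_{Y'}$ is the moment map of $G'$.

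As an $L$-module, $T_{w_*}Y\cong\mathfrak g/\mathfrak l\oplus\mathfrak g_\nu/\mathfrak l\oplus V_{w_*}$. Taking $L$-fixed parts gives
$$\dim Y'=\dim\mathfrak g'+\dim\mathfrak g'_\nu+2d(w_*).\tag{5}$$

Let $\mathcal O=G'\cdot\nu$, with the symplectic form $\omega_{\mathcal O}$ for which the inclusion is a moment map. Put
$$N=(U_4\cap Y')\times\mathcal O,\qquad\omega_N=\omega-\omega_{\mathcal O},\qquad\Gamma=G'\times\mathbb R/\tau\mathbb Z,$$
where the circle acts by the flow of $b$. A moment map is
$$m(w,\nu')=(\Phi(w)-\nu',\ b(w)-E).$$
The point $w_1$ from (T3) lies in $Y'$, has stabilizer $L$ and has momentum $\nu$. So $m(w_1,\nu)=0$. By (T1), $\Gamma$ acts locally freely at $(w_1,\nu)$, so $m$ is a submersion there. By (5),
$$e=\tfrac12\dim N-\dim\Gamma=d(w_*)-1.\tag{6}$$
For small $\eta$, we have $|m|\ge a$ outside $N_1=(\overline{U_3}\cap Y')\times\mathcal O$.

### Step 3. The function

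For $p\in\mathfrak g'$ and $s\in\mathbb R$, consider on $Y'$ the $1$-periodic Hamiltonian
$$H^{p,s}_t=\Phi^p+s(b-E)+(\tau+s)\,r\circ\vartheta_t .$$
If $|s|<1$ and $z$ is a $1$-periodic trajectory of $H^{p,s}$, differentiation shows that
$$\gamma((\tau+s)t)=\exp(-tp)\,\vartheta_tz(t)\tag{7}$$
defines a trajectory $\gamma$ of $\tilde h$. It satisfies $\gamma(t+\tau+s)=\exp(-p)\gamma(t)$.

Let $\rho$ be given by Lemma 2 for the group $G'\times T$ and the sets $U_4\cap Y'\Subset U_5\cap Y'$. Choose $\kappa>0$, independently of $\eta$, so small that:

1. $2\kappa<\min(1,\theta)$.
2. $\|\Phi^p+s(b-E)\|<\rho/2$ whenever $|p|\le\kappa$ and $|s|\le2\kappa$.
3. The operator $\int_0^1\operatorname{Ad}_{\exp tp}dt$ is invertible for $|p|\le\kappa$.
4. For $p_1,p_2\in\mathfrak g$ of norm at most $\kappa$, the Campbell–Hausdorff series $p_3=\log(\exp p_1\exp(-p_2))$ converges. Moreover, if $w\in U$ and $\exp p_3\in G_w$, then $p_3\in\mathfrak g_w$.

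The last condition can be met because $U$ has finitely many orbit types.

For $|p|\le\kappa$, $|s|\le2\kappa$ and small $\eta$, define $R$ by
$$S(w,H^{p,s})=\Phi^p(w)+s(b(w)-E)+R(w,p,s).$$
By Lemma 2(b), $R$ is the change in $S$ caused by adding $(\tau+s)r\circ\vartheta_t$ to the autonomous Hamiltonian $\Phi^p+s(b-E)$. These autonomous Hamiltonians lie in a fixed compact set, and $S$ is $C^2$. So (4) gives
$$\|R(\cdot,p,s)\|_{C^2}\to0\quad\text{as }\eta\to0,\tag{8}$$
uniformly in $p,s,\tau,B,h$ and $w_*$.

By Lemma 2(b), $R=0$ for $w\notin U_3$. By Lemma 2(a) and the identity $H^{p,s}_t\circ\vartheta_c=H^{p,s}_{t+c}$, the function $R$ is $\Gamma$-invariant.

Apply Lemma 3 to $G'$, the sets $U_3\cap Y'\Subset U_4\cap Y'$ and the number $\kappa$. Put $p(\xi)=\xi-\zeta(\xi)$. Choose a smooth function $\chi:\mathbb R\to[-2\kappa,2\kappa]$ equal to the identity on $[-\kappa,\kappa]$. Define
$$F(w,\nu',\xi,\sigma)=\langle\Phi(w)-\nu',\xi\rangle+\sigma(b(w)-E)+R\big(w,p(\xi),\chi(\sigma)\big)$$
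on $N\times D$, where $D$ is the ball of radius $\ell$ in $\mathfrak g'\oplus\mathbb R$.

For small $\eta$ and $\ell>2/a$, we have $|R|<1$ and (2) holds. Let $\mathcal C$ be the critical set defined in Section 3.3. The radius $\ell$ may depend on $w_*$, and no condition on $\eta$ will involve $\ell$.

### Step 4. Points of $\mathcal C$ give RPOs

Let $(w,\nu',\xi,\sigma)\in\mathcal C$, so that $w\in\overline{U_3}$. Criticality in $\nu'$ gives $[\xi,\nu']=0$. After acting by $G'$, we may assume that $\xi$ and $\nu'$ lie in the maximal abelian subalgebra $\mathfrak t\subset\mathfrak g'$ used in Lemma 3. Put $p=p(\xi)\in\mathfrak t$ and $\mathfrak s=\mathfrak s(\xi)$.

Criticality in $w$ reads
$$\xi_Y(w)+\sigma X_b(w)+X_{R(\cdot,p,\chi(\sigma))}(w)=0.$$
By (T1) and (8), $\sigma\to0$ uniformly as $\eta\to0$. For small $\eta$ we therefore have $|\sigma|<\kappa$, and Lemma 3(c) applies to the $\exp\mathfrak t$-invariant field $\sigma X_b+X_R$. It gives $\mathfrak s\subset\mathfrak g_w$.

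Since $\xi-p\in\mathfrak s$, we get $\xi_Y(w)=p_Y(w)$. Hence $d_wS(w,H^{p,\sigma})=0$. By Lemma 2(d), the loop $z=z_{w,H^{p,\sigma}}$ is a trajectory of $H^{p,\sigma}$. By Lemma 2(a), it is fixed pointwise by $\exp\mathfrak s$. Let $\gamma$ be given by (7), and put $\bar\Phi=\int_0^1\Phi(z(t))\,dt$.

Lemma 2(c) gives $\nabla_pR=\bar\Phi-\Phi(w)$. By (3), both $\bar\Phi$ and $\Phi(w)$ are orthogonal to $\mathfrak s+[\mathfrak s,\mathfrak g']$, which contains the image of $d\zeta_\xi$. So the derivative of $\zeta$ contributes nothing to the chain rule, and
$$\nabla_\xi F=\bar\Phi-\nu',\qquad\partial_\sigma F=\tilde h(\gamma)-E.\tag{9}$$

*The boundary term vanishes.* Suppose $\nabla_{(\xi,\sigma)}F=-c(\xi,\sigma)$ with $c>0$, so that $|(\xi,\sigma)|=\ell$. Let $\pi$ be the orthogonal projection to $\mathfrak s$. Then $|\xi-\pi\xi|\le\kappa$ and $|\pi\xi|\ge\ell-2\kappa$, which is positive for large $\ell$. Projecting (9) gives $\pi\nu'=c\,\pi\xi\ne0$. Therefore
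$$F\le-|\pi\nu'|(\ell-2\kappa)+C'$$
with $C'$ independent of $\ell$.

The set $\mathcal O\cap\mathfrak t$ is finite, and $\mathfrak s$ comes from a finite list. So the nonzero numbers $|\pi\nu'|$ have a positive lower bound depending on $\mathcal O$. For large $\ell$ we get $F<-2$, contrary to the definition of $\mathcal C$. Fix such an $\ell$. Both expressions in (9) then vanish on $\mathcal C$.

*Energy and momentum.* By (7),
$$\nu'=\bar\Phi=\Big(\int_0^1\operatorname{Ad}_{\exp tp}dt\Big)\Phi(\gamma).$$
The operator is invertible and fixes $\nu'$, so $\Phi(\gamma)=\nu'$. Also $\tilde h(\gamma)=E$.

Now $\tilde h-q=O(\eta)$ on $U$, $E-q(w_*)=O(\eta)$, and $(\nu',q(w_*))\in\mathcal K$. For small $\eta$ it follows that $\gamma$ lies in $U_1$, so it is a trajectory of $h$. This is the last condition on $\eta$, and we now fix $\eta$, $\tau$, $B$ and $\delta$.

By (T2), $\gamma$ is not a relative equilibrium. It is thus an RPO of period $\tau+\sigma<\tau+1$. A $G'$-translate of it has momentum $\nu$ and energy $E$, and it is fixed by $L$.

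### Step 5. The RPO determines the critical value

Since $\zeta(\xi)\in\mathfrak s$ is orthogonal to $\Phi(w)$ and to $\nu'=\bar\Phi$, we have $F=S(w,H^{p,\sigma})-\langle\nu',p\rangle$. Using $\lambda(p_Y)=\Phi^p$ and $\lambda(X_b)=b$, we compute
$$S(w,H^{p,\sigma})=-\sigma E+\int_0^{\tau+\sigma}\big(r-\lambda(X_r)\big)(\gamma)\,dt.$$
On $U_2$ we have $r-\lambda(X_r)=h-\lambda(X_h)$. Therefore
$$F=\tau E-\int_0^{\tau+\sigma}\lambda(\dot\gamma)\,dt-\langle\Phi(\gamma),p\rangle.\tag{10}$$
The right side is unchanged by time translation of $\gamma$ and by the action of the full group $G$ on $(\gamma,p)$.

Suppose two points of $\mathcal C$ give data $(\gamma_i,p_i,\sigma_i)$, $i=1,2$, with the same image in $Y/G$. In evaluating (10) we may assume $\gamma_1=\gamma_2=\gamma$. Put $\nu'=\Phi(\gamma)$.

Both $\gamma(\tau+\sigma_1)$ and $\gamma(\tau+\sigma_2)$ lie in $G\cdot\gamma(0)$, and $|\sigma_1-\sigma_2|<\theta$. So $\sigma_1=\sigma_2$ by (T2). It follows that $\exp p_1\exp(-p_2)=\exp p_3$ fixes $\gamma(0)$. By the choice of $\kappa$, we have $p_3\in\mathfrak g_{\gamma(0)}$, and (3) gives $\langle\nu',p_3\rangle=0$.

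Since $p_1,p_2\in\mathfrak g_{\nu'}$, the Campbell–Hausdorff series shows that $p_3-(p_1-p_2)\in[\mathfrak g_{\nu'},\mathfrak g_{\nu'}]$. This space is orthogonal to $\nu'$. Hence $\langle\nu',p_1\rangle=\langle\nu',p_2\rangle$, and the two critical values agree.

Thus different values of $F$ on $\mathcal C$ give distinct RPOs.

### Step 6. The count

If $\mathcal C$ gives infinitely many distinct RPOs, we are done. Assume it gives finitely many. We show that $\varpi$ vanishes on $\mathcal C$.

Each $G$-orbit meets $Y'$ in finitely many $G'$-orbits. Indeed, the intersection is a compact manifold whose tangent space at $y$ is $(\mathfrak g\cdot y)^L=\mathfrak g'\cdot y$. The trajectories $\gamma$ therefore project to finitely many disjoint circles in $Y'/G'$.

The map $\operatorname{ev}:\mathcal C\to Y'$ given by $\operatorname{ev}=z(0)=\gamma(0)$ is continuous and $G'$-equivariant. By Lemma 2(a) and (7), acting on a point of $\mathcal C$ by $\vartheta_c$ changes its image to
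$$\vartheta_cz(c)=\exp(cp)\,\gamma((\tau+\sigma)c).$$
Hence $\mathcal C$ is a finite disjoint union of compact $\Gamma$-invariant sets $\mathcal C_j$, one over each circle.

By Step 5, $\sigma$ is constant on $\mathcal C_j$. So the circle factor $S^1$ of $\Gamma$ acts on the $j$-th circle, transitively and with a finite stabilizer $\mathbb Z_k$, and the projection from $\mathcal C_j$ is equivariant. If $\mathcal C_j'$ is a fibre of this projection, then $\mathcal C_j\cong S^1\times_{\mathbb Z_k}\mathcal C'_j$. With real coefficients, the restriction map
$$H^2_\Gamma(\mathcal C_j)=H^2_{G'\times\mathbb Z_k}(\mathcal C'_j)\longrightarrow H^2_{G'}(\mathcal C'_j)$$
is injective.

On $Y'$ we have $\omega+\Phi=-d_{G'}\lambda$. So the image of $\varpi$ in $H^2_{G'}(\mathcal C_j')$ is, up to sign, the pullback of the equivariant symplectic class of $\mathcal O$. The projection $\mathcal C_j'\to\mathcal O$ equals $\Phi\circ\operatorname{ev}$, and it factors through a single $G'$-orbit in $Y'$. On that orbit, $\Phi$ pulls the equivariant symplectic form of $\mathcal O$ back to $\omega+\Phi$, which is exact. Therefore $\varpi$ vanishes on each $\mathcal C_j$, and so on $\mathcal C$.

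By Proposition 5 and (6), $F$ takes at least $d(w_*)$ values on $\mathcal C$. By Steps 4 and 5, these give at least $d(w_*)$ distinct RPOs with momentum $\Phi(w_*)$ and energy $h(w_*)$, all fixed by $G_{w_*}$. This proves Theorem C, and with it Theorems A and B. ∎

## References

[BL] L. Bates and E. Lerman, *Proper group actions and symplectic stratified spaces*, Pacific J. Math. 181 (1997), 201–229.

[CGS] K. Cieliebak, A. R. Gaio and D. A. Salamon, *J-holomorphic curves, moment maps, and invariants of Hamiltonian group actions*, arXiv:math/9909122.

[GL] V. Ginzburg and E. Lerman, *Existence of relative periodic orbits near relative equilibria*, Math. Res. Lett. 11 (2004); arXiv:math/0402264.

[JK] L. Jeffrey and F. Kirwan, *Localization for nonabelian group actions*, Topology 34 (1995), 291–327.

[L] E. Lerman, *Normal modes in symplectic stratified spaces*, arXiv:math/9906007.

[LT] E. Lerman and T. F. Tokieda, *On relative normal modes*, arXiv:math/9901102.

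[O] J.-P. Ortega, *Relative normal modes for nonlinear Hamiltonian systems*, Proc. Roy. Soc. Edinburgh Sect. A 133 (2003); arXiv:math/0007077.

[R] P. Rabinowitz, *Periodic solutions of Hamiltonian systems*, Comm. Pure Appl. Math. 31 (1978), 157–184.

[SL] R. Sjamaar and E. Lerman, *Stratified symplectic spaces and reduction*, Ann. of Math. 134 (1991), 375–422.

[W1] A. Weinstein, *Normal modes for nonlinear Hamiltonian systems*, Invent. Math. 20 (1973), 47–57.

[W2] A. Weinstein, *Bifurcations and Hamilton's principle*, Math. Z. 159 (1978), 235–248.
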